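\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\kb[2]{\lvert #1\rangle\langle #2\rvert}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\K{\mathcal K}
\newcommand\A{\mathcal A}
\newcommand\BK{\mathcal B(\K)}
\newcommand\HK{\mathcal H(\K)}
\newcommand\SEK{\mathcal S(\K)}
\newcommand\Sch{\mathscr S}
\newcommand\op{\mathrm{op}^w}
\newcommand\one{\mathbf 1}
\renewcommand\d{\,\mathrm d}
\renewcommand\Im{\operatorname{Im}}
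\renewcommand\Re{\operatorname{Re}}

\title[Sharp Self-Adjointness Criteria for Toeplitz Operators]{Sharp Self-Adjointness Criteria for Toeplitz Operators on the Segal-Bargmann Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every heat time, we determine exactly which monotone growth bounds on the gradient of the heat-transformed symbol force a Toeplitz operator to be self-adjoint. Below the critical time the answer is Wintner's condition for the global existence of classical flows. At the critical time a logarithmic correction appears, which depends on the dimension, and beyond it no bound suffices. Operator-valued symbols are included. We also show that the bounded oscillation criterion of Bauer, van Luijk, Stottmeister and Werner holds up to and including the critical time and no further. Finally, two monomials disprove both implications of their conjecture on dynamical completeness.
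\end{abstract}
\maketitle

\section{Introduction}

A classical Hamiltonian $f$ defines a global flow if no trajectory reaches infinity in finite time. The corresponding property of a quantum Hamiltonian is self-adjointness. On the classical side there is a definitive growth criterion, due to Wintner \cite{Win}: trajectories cannot escape if $\abs{\nabla f(z)}\le\omega(\abs z)$ and $\int^\infty\d r/\omega(r)=\infty$. In this paper we find its quantum counterpart for the Berezin-Toeplitz quantization $f\mapsto T_f$ with quantization parameter $t>0$.

Our starting point is the theorem of Bauer, van Luijk, Stottmeister and Werner \cite[Thms.~1 and 14]{BLSW}. It states that $T_f$ is self-adjoint on its natural domain if $f$ is hermitian and polynomially bounded and if, for some $s<\frac t2$, the derivatives of the heat transform $\widetilde f^{(s)}$ have bounded oscillation:
\begin{equation}\label{eq:BO}
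\norm{\nabla\widetilde f^{(s)}(z)-\nabla\widetilde f^{(s)}(w)}\lesssim1+\abs{z-w},\qquad z,w\in\CC^n.
\end{equation}
This condition is modelled on the Picard-Lindel\"of theorem, and it forces the gradient to grow at most linearly. We show that a bound on the size of the gradient is enough, and we determine the optimal bound for every $s$.

\begin{thm}\label{thm:scalar}
Let $t>0$ and $s\ge0$, and let $\omega:[0,\infty)\to(0,\infty)$ be nondecreasing. Consider the following statement.
\begin{enumerate}
\item[\textup{(SA)}] $T_f$ is self-adjoint on its natural domain for every measurable polynomially bounded $f:\CC^n\to\RR$ with $\abs{\nabla\widetilde f^{(s)}(z)}\lesssim\omega(\abs z)$.
\end{enumerate}
\begin{enumerate}[\upshape(a)]
\item If $s<\frac t2$, then \textup{(SA)} holds if and only if $\displaystyle\int_2^\infty\frac{\d r}{\omega(r)}=\infty$.
\item If $s=\frac t2$, then \textup{(SA)} holds if and only if $\displaystyle\int_2^\infty\frac{\d r}{\omega(r)(\log r)^{n/2}}=\infty$.
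\item If $s>\frac t2$, then \textup{(SA)} is false.
\end{enumerate}
\end{thm}

The case $\omega(r)=1+r$ of (a) already contains \cite[Thm.~1]{BLSW}. Part (a) also covers superquadratic symbols such as $x\cdot\xi\,\log(2+\abs z^2)$. In Theorem~\ref{thm:main} we prove more: the symbol may be operator-valued, only one angular derivative has to be controlled, and for $s<\frac t2$ the symbol may grow like $e^{c\abs z^2}$ with any $c<\frac1{4t}$. For symbols acting on an infinite-dimensional space, the sharp exponent in (b) becomes $n$.

By (b), linear growth of the gradient suffices at the critical time exactly when $n\le2$. Condition \eqref{eq:BO}, on the other hand, remains sufficient there in every dimension. Its exact range of validity is $0\le s\le\frac t2$, by the following result.

\begin{thm}\label{thm:BO}
Let $t>0$ and $s,d\ge0$.
\begin{enumerate}[\upshape(a)]
\item Let $f$ be a hermitian operator-valued symbol with $\norm{f(z)}\lesssim1+\abs z^d$ that satisfies \eqref{eq:BO}. If $s\le\frac t2$, or if $s>\frac t2$ and $d<\frac{2s}{2s-t}$, then $T_f$ is self-adjoint.
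\item If $s>\frac t2$ and $d>\frac{2s}{2s-t}$, there is a smooth real $f$ with $\abs{f(z)}\lesssim1+\abs z^d$ such that $\widetilde f^{(s)}$ and all its derivatives are bounded, but $T_f$ is not self-adjoint.
\end{enumerate}
\end{thm}

It is conjectured in \cite[Sec.~7]{BLSW} that, for reasonably regular $f$, the classical flow exists globally for almost all initial values if and only if $T_f$ is essentially self-adjoint for all small $t$. Both implications fail, even for polynomials.

\begin{thm}\label{thm:conj}
Let $n=1$ and denote the phase space coordinates by $(x,\xi)$.
\begin{enumerate}[\upshape(a)]
\item All trajectories of $f=x^3\xi^3$ exist for all times, but $T_f$ is not self-adjoint for any $t>0$.
\item Almost every trajectory of $f=x^4\xi^2$ escapes to infinity at a finite time, but $T_f$ is self-adjoint for every $t>0$.
\end{enumerate}
\end{thm}

Earlier criteria for unbounded Toeplitz operators are due to Janas \cite{Jan}, whose oscillation criterion is contained in \cite{BLSW}. Fulsche and van Luijk \cite{FvL} used \cite{BLSW} to treat Weyl operators whose symbols have bounded derivatives of orders $2$ to $2n+3$. Corollary~\ref{cor:weyl} allows these derivatives to grow. Polynomials in one degree of freedom give block Jacobi matrices, and a numerical method for their deficiency indices is developed in \cite{FSBL}.

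The restriction $s<\frac t2$ in \cite{BLSW} comes from the Berger-Coburn estimate $\norm{T_f}\lesssim\norm{\widetilde f^{(s)}}_\infty$ \cite{BC,BF}. Looi \cite{Looi} and Virtanen \cite{Vir} recently disproved the two directions of the Berger-Coburn conjecture. In particular, this estimate is false at $s=\frac t2$ \cite{Vir}, so the critical time requires a different argument. From \cite{BLSW} we retain two ideas: commuting $T_f$ with the harmonic oscillator, and comparing $f$ with its heat transform.

Section~\ref{sec:comm} contains an abstract commutator theorem, and Section~\ref{sec:bce} the estimates needed to apply it. The positive results are proved in Section~\ref{sec:sa} and their optimality in Section~\ref{sec:ex}. Theorem~\ref{thm:conj} is proved in Section~\ref{sec:out}.

\section{Notation}

We write $X\lesssim Y$ if $X\le CY$ with a constant $C$, and $X\asymp Y$ if also $Y\lesssim X$. We put $\jb z=(1+\abs z^2)^{1/2}$. Inner products are linear in the first entry, and $\kb\psi\varphi=\ip{\,\cdot\,}\varphi\psi$. Throughout, $\K\ne\{0\}$ is a separable Hilbert space. A \emph{symbol} is a weakly measurable function $f:\CC^n\to\BK$, and integrals of symbols are understood weakly. The heat transform is
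\[
\widetilde f^{(s)}=f*\gamma_s,\qquad\gamma_s(z)=(2\pi s)^{-n}e^{-\abs z^2/2s},\qquad\widetilde f^{(0)}=f.
\]
The gradient $\nabla$ refers to the $2n$ real coordinates. Any hypothesis on $\nabla\widetilde f^{(0)}$ includes that $f$ is $C^1$ in the weak operator topology.

The Segal-Bargmann space $\HK$ consists of the entire functions in $L^2(\CC^n,\mu;\K)$, where $\d\mu=\gamma_t\d z$, and $P$ is the orthogonal projection onto it. The reproducing kernel is $K(z,w)=e^{z\cdot\bar w/2t}$, and $k_w=e^{-\abs w^2/4t}K(\cdot,w)$. We call $f$ \emph{admissible} if $\norm{f(z)}\lesssim e^{c\abs z^2}$ for some $c\in(0,\frac1{4t})$. In that case
\[
T_fg(z)=\int K(z,w)f(w)g(w)\d\mu(w)
\]
converges absolutely for all $g\in\HK$ and all $z$. The \emph{natural domain} of $T_f$ is $\{g\in\HK:T_fg\in\HK\}$. Unless we specify otherwise, $T_f$ carries this domain.

The substitution $z\mapsto\sqrt t\,z$ replaces $(t,s)$ by $(1,s/t)$ and preserves the form of all our statements. \emph{From now on we therefore take $t=1$.}

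The Bargmann transform identifies $\HK$ with $L^2(\RR^n;\K)$. We write $\SEK$ for the subspace corresponding to the Schwartz space $\Sch(\RR^n;\K)$. In the coordinates $z=x-i\xi$, a polynomially bounded symbol satisfies
\begin{equation}\label{eq:weyl}
T_f=\op(\widetilde f^{(1/2)})\quad\text{on }\Sch(\RR^n;\K),
\end{equation}
where $\op$ is the Weyl quantization \cite{BC,Fol}. Let $\mathcal P$ be the space of holomorphic polynomials and $\mathcal E$ the linear span of the $k_w$. The next lemma is essentially known, cf.\ \cite[Sec.~5]{BLSW}.

\begin{lem}\label{lem:domain}
Let $f$ be admissible and hermitian. The restrictions of $T_f$ to the algebraic tensor products $\mathcal P\otimes\K$ and $\mathcal E\otimes\K$, and to $\SEK$ if $f$ is polynomially bounded, are symmetric and have the same closure. Their adjoint is $T_f$. Hence $T_f$ is self-adjoint if and only if any one of them is essentially self-adjoint.
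\end{lem}

\begin{proof}
The entire functions in $L^2(e^{2c\abs z^2}\mu;\K)$ form a Segal-Bargmann space with a different parameter. Both $\mathcal P\otimes\K$ and $\mathcal E\otimes\K$ are dense in it, and the symmetric operator $g\mapsto P(fg)$ maps it boundedly into $\HK$. If $f$ is polynomially bounded, this operator is also continuous on $\SEK$, where the polynomials are dense. Thus the closures agree. The adjoint is read off from the identity $\ip{T_fg(z)}e=\ip g{P(fK(\cdot,z)e)}$, valid for $g\in\HK$ and $e\in\K$.
\end{proof}

\section{A Commutator Theorem}\label{sec:comm}

Let $\mathcal V=\bigoplus_{m\ge0}\mathcal V_m$ be an orthogonal sum of Hilbert spaces and let $\mathcal D$ be the algebraic sum. Let $N$ act as $m$ on $\mathcal V_m$, and let $\Pi_m$ be the projection onto $\mathcal V_0\oplus\dots\oplus\mathcal V_m$. For $A:\mathcal D\to\mathcal V$ we denote by $\norm{[N,A]\Pi_m}\in[0,\infty]$ the norm of the form
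\[
(g,h)\mapsto\ip{Ag}{Nh}-\ip{ANg}h,\qquad g\in\Pi_m\mathcal V,\ h\in\mathcal D.
\]

\begin{thm}\label{thm:comm}
Let $A:\mathcal D\to\mathcal V$ be symmetric. Suppose that $\norm{[N,A]\Pi_m}\le b_m$ for a nondecreasing sequence of positive numbers with $\sum_m1/b_m=\infty$. Then $A$ is essentially self-adjoint.
\end{thm}

This takes the place of Nelson's commutator theorem \cite[Thm.~X.37]{RS}, which is used in \cite{BLSW}. The divergence condition is of the type found by Carleman for Jacobi matrices and by J{\o}rgensen \cite{Jor} for block band matrices. As in those results, we test a deficiency vector against its truncations. Here, however, $A$ need not have a band structure.

\begin{proof}
The form defines an operator $B:\mathcal D\to\mathcal V$ with $\norm{B\Pi_m}\le b_m$. Suppose that $A^*u=\pm iu$ and $\norm u=1$, and write $u=\sum u_m$ with $u_m\in\mathcal V_m$. Then $\ip{Bu_l}{u_m}=(m-l)\ip{Au_l}{u_m}$. For integers $M\ge1$ put
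\[
X_M=\sup_{\abs{c_l}\le1}\Big\lVert B\sum_{l\le4M}c_lu_l\Big\rVert,\qquad
Y_M=\Big(\sum_{m>M}\frac{M^2}{m^2}\norm{u_m}^2\Big)^{1/2}.
\]

\emph{Step 1.} We show that
\begin{equation}\label{eq:flux}
M\norm{\Pi_Mu}^2\lesssim X_MY_M.
\end{equation}
Fix $\chi\in C_c^\infty(\RR;[0,1])$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_l=\chi(l/M)$. The eigenvalue equation gives
\[
\norm{\Pi_Mu}^2\le\ip{\chi(N/M)u}u=\Big\lvert\Im\sum_{l\le2M}\sum_{m\ge0}\chi_l\ip{Au_l}{u_m}\Big\rvert.
\]
Expanding $1/(m-l)$ in a geometric series, the terms with $m>4M$ add up to
\[
\sum_{p\ge0}\Big\langle B\sum_{l\le2M}\chi_l\Big(\frac l{2M}\Big)^pu_l,\ \sum_{m>4M}\Big(\frac{2M}m\Big)^p\frac{u_m}m\Big\rangle.
\]
This has modulus at most $\sum_p2^{-p}X_MY_M/M$.

For the remaining terms write $\chi_l-\chi_m=(m-l)\Delta_{lm}$, where
\[
\Delta_{lm}=-\frac1M\int_0^1\chi'\Big(\frac{\sigma l+(1-\sigma)m}M\Big)\d\sigma.
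\]
The matrix $\Delta$ is symmetric and vanishes for $l,m\le M$, while $\Im\ip{Au_l}{u_m}$ is antisymmetric. Therefore
\begin{align*}
\Im\sum_{l,m\le4M}\chi_l\ip{Au_l}{u_m}
&=\frac12\sum_{l,m\le4M}\Delta_{lm}\Im\ip{Bu_l}{u_m}\\
&=\Im\sum_{l\le4M}\ \sum_{M<m\le4M}\varepsilon_l\Delta_{lm}\ip{Bu_l}{u_m},
\end{align*}
with $\varepsilon_l=1$ for $l\le M$ and $\varepsilon_l=\frac12$ otherwise. Now insert $\chi'(x)=\int\rho(\eta)e^{ix\eta}\d\eta$, where $\rho\in L^1(\RR)$. For fixed $\sigma$ and $\eta$ the indices $l$ and $m$ separate. Since $\norm{(\Pi_{4M}-\Pi_M)u}\le4Y_M$, the sum is bounded by $4\norm\rho_1X_MY_M/M$. This proves \eqref{eq:flux}.

\emph{Step 2.} Put $\beta_k=b_{2^{k+2}}$. By Cauchy condensation, $\sum_k2^k/\beta_k=\infty$. For large $k$, \eqref{eq:flux} gives
\begin{equation}\label{eq:flux2}
2^k\lesssim X_{2^k}Y_{2^k}\le\beta_k.
\end{equation}
In particular $\beta_k\to\infty$. Group the indices $k$ according to the value of $\lfloor\log_2\beta_k\rfloor$, and let $k_1<k_2<\dots$ be the largest elements of the groups. The $j$-th group contributes at most $4\cdot2^{k_j}/\beta_{k_j}$ to the divergent series. Hence
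\begin{equation}\label{eq:div}
\sum_j2^{k_j}/\beta_{k_j}=\infty,\qquad\text{and}\qquad\beta_{k_i}\le2^{1+i-j}\beta_{k_j}\quad(i\le j).
\end{equation}
Let $M_j=2^{k_j}$, $E_1=\Pi_{4M_1}$ and $E_j=\Pi_{4M_j}-\Pi_{4M_{j-1}}$ for $j\ge2$. Then
\[
\frac{X_{M_j}}{\beta_{k_j}}\le\sum_{i\le j}\frac{\beta_{k_i}}{\beta_{k_j}}\norm{E_iu}\le2\sum_{i\le j}2^{i-j}\norm{E_iu},
\]
which is square summable in $j$ by Young's inequality. Moreover, $\sum_kY_{2^k}^2\le\frac43$. By \eqref{eq:flux2} and the Cauchy-Schwarz inequality, $\sum_j2^{k_j}/\beta_{k_j}<\infty$. This contradicts \eqref{eq:div}.
\end{proof}

\section{Berger-Coburn Estimates: Local Version}\label{sec:bce}

We now grade $\HK$ by homogeneous polynomials, so that $\mathcal D=\mathcal P\otimes\K$ and $N=\sum_jz_j\partial_{z_j}$. For $0\le s\le\frac12$ define
\begin{equation}\label{eq:alpha}
\alpha=\begin{cases}0&\text{if }s<\frac12,\\ n/2&\text{if }s=\frac12\text{ and }\dim\K<\infty,\\ n&\text{if }s=\frac12\text{ and }\dim\K=\infty.\end{cases}
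\end{equation}
The aim of this section is the following estimate.

\begin{thm}\label{thm:local}
Let $0\le s\le\frac12$. Let $f$ be admissible, and polynomially bounded if $s=\frac12$. Suppose that
\[
\norm{\widetilde f^{(s)}(e^{i\theta}z)-\widetilde f^{(s)}(z)}\le\abs\theta\,\Omega(\abs z),\qquad\theta\in\RR,\ z\in\CC^n,
\]
where $\Omega\ge1$ is nondecreasing. Then there is $C\ge1$ such that for all $m$
\[
\norm{[N,T_f]\Pi_m}\le C\,\Omega(CR)(\log R)^\alpha,\qquad R=2\sqrt{m+n}.
\]
\end{thm}

For a $\BK$-valued kernel $\kappa(z,w)$, let $\norm\kappa_{\mathrm{op}}$ be the norm of $g\mapsto\int\kappa(z,\cdot)g(z)\d z$ on $L^2(\CC^n;\K)$. We also put
\[
\dot\kappa(z,w)=\frac{\mathrm d}{\mathrm d\theta}\kappa(e^{i\theta}z,e^{i\theta}w)\Big|_{\theta=0}.
\]
The \emph{kernel} $a$ of an operator $A$ is defined by $\ip{a(z,w)e}{e'}=\ip{A(k_z\otimes e)}{k_w\otimes e'}$.

\begin{lem}\label{lem:reduce}
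Let $A$ be a Toeplitz operator with admissible symbol, or a continuous operator $\SEK\to\HK$. Then $\norm{[N,A]\Pi_m}\le2\norm{\one_{\abs z\le R}\,\dot a}_{\mathrm{op}}$, where $R=2\sqrt{m+n}$.
\end{lem}

\begin{proof}
Let $S$ be the Toeplitz operator with symbol $\one_{\abs z\le R}$. In polar coordinates one sees that $S$ acts as a scalar on the homogeneous polynomials $g$ of degree $l$, and that $\int\abs z^2\norm{g(z)}^2\d\mu=2(l+n)\norm g^2$. By Markov's inequality the scalar is at least $\frac12$ if $l\le m$. So every $g\in\Pi_m\HK$ equals $Sg'$ for a polynomial $g'$ with $\norm{g'}\le2\norm g$.

The map $Vg(z)=(2\pi)^{-n/2}e^{-\abs z^2/4}g(z)$ is an isometry into $L^2(\CC^n;\K)$. For $h\in\mathcal D$ we have
\[
g=(2\pi)^{-n/2}\int_{\abs z\le R}k_z\otimes Vg'(z)\d z,\qquad h=(2\pi)^{-n/2}\int k_w\otimes Vh(w)\d w.
\]
The first integral and its image under $N$ converge in $\SEK$ and in the weighted space from the proof of Lemma~\ref{lem:domain}. The second converges in the graph norm of $N$. We may thus insert both into the commutator form. Since $\frac{\mathrm d}{\mathrm d\theta}k_{e^{i\theta}z}|_{\theta=0}=-iNk_z$, the value of that form at $(k_z\otimes e,k_w\otimes e')$ is $-i\ip{\dot a(z,w)e}{e'}$. The claim follows.
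\end{proof}

Let $\frac12\le\tau\le1$, and let $G$ be a symbol with $\norm{G(u)}\lesssim e^{c'\abs u^2}$ for some $c'<\frac12$. Define
\[
\A_\tau G(z,w)=\frac{\ip{k_z}{k_w}}{(2\pi\tau)^n}\int G(u)\,e^{-(u-w)\cdot(\bar u-\bar z)/2\tau}\d u.
\]
In the coordinates $y=\frac12(z+w)$ and $\zeta=w-z$, and with $\delta_\tau=\frac14-\frac1{8\tau}$, this reads
\begin{equation}\label{eq:stft}
\A_\tau G(z,w)=e^{\frac i2\Im(w\cdot\bar z)}e^{-\delta_\tau\abs\zeta^2}\int G(y+u)\gamma_\tau(u)e^{-i\Im(u\cdot\bar\zeta)/2\tau}\d u.
\end{equation}
We write $\dot\A_\tau G$ for the angular derivative of this kernel. Differentiation under the integral in the definition gives
\begin{equation}\label{eq:dot}
\norm{\dot\A_\tau G(z,w)}\le(\abs z+\abs w)\,e^{-\delta_\tau\abs\zeta^2}\int\abs u\,\norm{G(u)}\,\gamma_\tau(u-y)\d u.
\end{equation}

For $0<c<\frac14$ and $0\le s\le1$, the heat transform of $e^{c\abs z^2}$ is a multiple of $e^{c_s\abs z^2}$, where $c_s=c/(1-2sc)\le c_1<\frac12$. The kernel of $T_f$ with admissible $f$ is
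\begin{equation}\label{eq:semigroup}
a=\A_1f=\A_{1-s}\widetilde f^{(s)},\qquad0\le s\le\tfrac12.
\end{equation}
The first equality is immediate from the definitions. The second is the off-diagonal semigroup identity of Bauer and Fulsche \cite[Lem.~3.2]{BF}, see also \cite[Lem.~12]{BLSW}. It holds because both sides, divided by $\ip{k_z}{k_w}$, are entire in $(\bar z,w)$ and equal $\widetilde f^{(1)}(z)$ for $w=z$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We estimate $\norm{\one_{\abs z\le R}\,\dot a}_{\mathrm{op}}$ for $R\ge2$. Choose $c\in(0,\frac14)$ with $\jb u\norm{f(u)}\lesssim e^{c\abs u^2}$. Then choose $L\ge2$ such that
\begin{equation}\label{eq:L}
c_1(1+1/L)^2<\tfrac12(1-1/L)^2.
\end{equation}
Below, $\varepsilon>0$ and all implied constants are independent of $R$.

\emph{Step 1: Localization.} Suppose that $\abs z\le R$ and $\abs w>LR$. Then $\abs\zeta\ge(1-1/L)\abs w$ and $\abs y\le\frac12(1+1/L)\abs w$. By \eqref{eq:dot} with $\tau=1$ and \eqref{eq:L},
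\[
\norm{\dot a(z,w)}\lesssim\abs w\,e^{-\abs\zeta^2/8+c_1\abs y^2}\lesssim e^{-\varepsilon(\abs z^2+\abs w^2)}.
\]
So this region contributes $O(1)$. It remains to consider
\[
Q=\{(z,w):\abs z\le R,\ \abs w\le LR\}.
\]
Put $\tau=1-s$ and split $\widetilde f^{(s)}=F_0+F_1$, where $F_0=\one_{\abs u\le L^2R}\widetilde f^{(s)}$. If $(z,w)\in Q$ and $\abs u>L^2R$, then $\abs{u-y}\ge(1-1/L)\abs u$. Hence \eqref{eq:dot} and \eqref{eq:L} give $\norm{\dot\A_\tau F_1}\lesssim e^{-\varepsilon R^2}$ on $Q$. The restriction of this kernel to any measurable subset of $Q$ therefore has norm $O(1)$.

Rotating $z$ and $w$ in $\A_\tau G$ has the same effect as rotating the argument of $G$. Thus, pointwise,
\begin{equation}\label{eq:limit}
\dot\A_\tau F_0=\lim_{\theta\to0}\A_\tau G_\theta,\qquad G_\theta=\frac{F_0(e^{i\theta}\,\cdot\,)-F_0}\theta.
\end{equation}
Because the cutoff is radial, $\norm{G_\theta}_\infty\le\Omega_R:=\Omega(L^2R)$. By \eqref{eq:stft},
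\begin{equation}\label{eq:inner}
\norm{\dot\A_\tau F_0(z,w)}\le\Omega_R\,e^{-\delta_\tau\abs{z-w}^2}.
\end{equation}
If $s<\frac12$, then $\delta_\tau>0$, and Schur's test together with Lemma~\ref{lem:reduce} completes the proof.

\emph{Step 2: The critical time.} Let $s=\frac12$ and $\norm{f(z)}\lesssim\jb z^d$ with $d\ge0$. Define $\lambda>0$ by $\lambda^2=16(d+2)\log R$. On $Q\cap\{\abs\zeta>\lambda\}$, estimate \eqref{eq:dot} with $\tau=1$ gives
\[
\norm{\dot a(z,w)}\lesssim R^{d+2}e^{-\abs\zeta^2/8}\le e^{-\abs\zeta^2/16},
\]
so this region also contributes $O(1)$. What is left is the kernel $\kappa=\one_Q\one_{\abs\zeta\le\lambda}\dot\A_{1/2}F_0$. By \eqref{eq:inner} and Schur's test, $\norm\kappa_{\mathrm{op}}\lesssim\lambda^{2n}\Omega_R$. This is the claim for $\dim\K=\infty$.

If $\dim\K<\infty$, we treat the matrix entries separately and may assume that $\kappa$ is scalar. For fixed $y$, the integral in \eqref{eq:stft} is a Fourier transform. Plancherel's theorem, \eqref{eq:limit} and Fatou's lemma yield
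\[
\int\abs{\kappa(y-\zeta/2,y+\zeta/2)}^2\d\zeta\lesssim\Omega_R^2\qquad\text{for all }y.
\]
Tile $\CC^n$ by cubes $I$ of side $\lambda$. The kernel $\one_{y\in I}\,\kappa$ has Hilbert-Schmidt norm $O(\lambda^n\Omega_R)$. It is supported in $I^*\times I^*$, where $I^*$ is the concentric cube of side $2\lambda$. These cubes have bounded overlap, so $\norm\kappa_{\mathrm{op}}\lesssim\lambda^n\Omega_R$, as required.
\end{proof}

\section{Self-Adjointness}\label{sec:sa}

We can now state the operator-valued form of Theorem~\ref{thm:scalar}(a) and (b). Recall that $t=1$.

\begin{thm}\label{thm:main}
Let $0\le s\le\frac12$, let $\alpha$ be given by \eqref{eq:alpha}, and let $\omega:[0,\infty)\to(0,\infty)$ be nondecreasing.
\begin{enumerate}[\upshape(a)]
\item Assume that
\begin{equation}\label{eq:wintner}
\int_2^\infty\frac{\d r}{\omega(r)(\log r)^\alpha}=\infty.
\end{equation}
Let $f$ be a hermitian admissible symbol, polynomially bounded if $s=\frac12$, such that
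\begin{equation}\label{eq:angular}
\norm{\widetilde f^{(s)}(e^{i\theta}z)-\widetilde f^{(s)}(z)}\lesssim\abs\theta\,\abs z\,\omega(\abs z),\qquad\theta\in\RR,\ z\in\CC^n.
\end{equation}
Then $T_f$ is self-adjoint, and the domains in Lemma~\ref{lem:domain} are cores. This applies in particular if $\norm{\nabla\widetilde f^{(s)}(z)}\lesssim\omega(\abs z)$.
\item If \eqref{eq:wintner} fails, there is a hermitian polynomially bounded symbol with $\norm{\nabla\widetilde f^{(s)}(z)}\lesssim\omega(\abs z)$ for which $T_f$ is not self-adjoint.
\end{enumerate}
\end{thm}

For a scalar symbol, \eqref{eq:angular} restricts only the radial component of the Hamiltonian vector field of $\widetilde f^{(s)}$. Part (a) contains \cite[Thm.~14 and Cor.~18]{BLSW}. Part (b) is proved in the next section.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Theorem~\ref{thm:local}, $\norm{[N,T_f]\Pi_m}$ is bounded by the nondecreasing sequence $b_m=CR\,\omega(CR)(\log R)^\alpha$, where $R=2\sqrt{m+n}$. Since $\mathrm dm=\frac12R\d R$, the integral test and \eqref{eq:wintner} give $\sum_m1/b_m=\infty$. Now apply Theorem~\ref{thm:comm} and Lemma~\ref{lem:domain}. The gradient bound implies \eqref{eq:angular} by integration along circles.
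\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BO}(a)]
The gradient of $G=\widetilde f^{(s)}$ grows at most linearly. This settles the case $s<\frac12$, so let $s\ge\frac12$ and put $h=f-G$. Then $\norm{h(z)}\lesssim\jb z^d$, and $\nabla\widetilde h^{(s)}=\nabla G-\gamma_s*\nabla G$ is bounded by \eqref{eq:BO}.

We interpolate in the heat time. Fix $0<\varepsilon<\frac12$ and consider the holomorphic function
\[
\Phi_z(\sigma)=(h*\partial_j\gamma_\sigma)(z),\qquad\varepsilon\le\Re\sigma\le s+\varepsilon.
\]
For $\Re\sigma\ge\varepsilon$, the $L^1$-norms of $\gamma_\sigma$ and $\jb{\cdot}^d\partial_j\gamma_\sigma$ are $O(\abs{1+\sigma}^M)$ for some $M$. Hence $\norm{\Phi_z(\sigma)}\lesssim\abs{1+\sigma}^M\jb z^d$ on the whole strip. On its right edge we have $\Phi_z(\sigma)=(\partial_j\widetilde h^{(s)}*\gamma_{\sigma-s})(z)$, and so $\norm{\Phi_z(\sigma)}\lesssim\abs{1+\sigma}^M$. The three lines theorem for $(1+\sigma)^{-M}\Phi_z(\sigma)$ at $\sigma=\frac12$ gives
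\[
\norm{\nabla\widetilde h^{(1/2)}(z)}\lesssim\jb z^\beta,\qquad\beta=d\Big(1-\frac{1-2\varepsilon}{2s}\Big).
\]
By assumption $\beta<1$ if $\varepsilon$ is small. We apply Theorem~\ref{thm:local} to $G$ at time $0$ and to $h$ at time $\frac12$, and obtain
\[
\norm{[N,T_f]\Pi_m}\lesssim R^2+R^{1+\beta}(\log R)^n\lesssim m+1.
\]
The result follows from Theorem~\ref{thm:comm} and Lemma~\ref{lem:domain}.
\end{proof}

The method also applies to Weyl operators. For $\omega(r)=1+r$ the next result already contains \cite[Thm.~1]{FvL}.

\begin{cor}\label{cor:weyl}
Let $\omega>0$ be nondecreasing with $\omega(r)\lesssim\jb r^{3/2}$ and $\int_2^\infty\d r/\omega(r)=\infty$. Let $G\in C^{2n+3}(\RR^{2n};\BK)$ be hermitian with $\norm{\partial^\nu G(z)}\lesssim\omega(\abs z)$ for $1\le\abs\nu\le2n+3$. Then $\op(G)$ maps $\Sch(\RR^n;\K)$ into $L^2(\RR^n;\K)$ and is essentially self-adjoint on this domain.
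\end{cor}

\begin{proof}
The kernel $a$ of the form $\op(G)$ equals $G*\gamma_{1/2}$ on the diagonal. As in \eqref{eq:semigroup}, it follows that $a=\A_{1/2}G$. Integration by parts in \eqref{eq:stft} gives
\[
\norm{a(z,w)}\lesssim\jb y^{5/2}\jb\zeta^{-2n-3}\lesssim\jb z^{5/2}\jb\zeta^{-2n-1/2}.
\]
By Schur's test, $\op(G)$ is continuous from $\Sch$ to $L^2$.

Next, $\dot a=\A_{1/2}(\partial_\theta G)$, where $\partial_\theta G$ is the angular derivative of $G$. Its derivatives up to order $2n+2$ are $O(\jb u\omega(\abs u))$. We integrate by parts again and split the integral in \eqref{eq:stft} at $\abs u=\abs y$. This gives
\[
\norm{\dot a(z,w)}\lesssim\jb y\,\omega(2\abs y)\jb\zeta^{-2n-2}.
\]
The region $\abs z,\abs\zeta\le R$ contributes $O(R\,\omega(4R))$ to the operator norm. On the region $\abs z\le R<\abs\zeta$ we have $\norm{\dot a}\lesssim\abs\zeta^{1/2-2n}$, and this function has $L^2$-norm $O(R^{1/2})$ there. So Lemma~\ref{lem:reduce} and Theorem~\ref{thm:comm} apply with $b_m=CR\,\omega(4R)$.
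\end{proof}

\section{Examples and Optimality}\label{sec:ex}

In this section we work in $L^2(\RR^n;\K)$. To show that a symmetric operator $A$ is not essentially self-adjoint, we exhibit $u\in D(A^*)$ with $\ip{A^*u}u\notin\RR$.

Away from the critical time, our examples are finite-difference versions of an incomplete vector field on the line. Fix a smooth dyadic partition of unity $(\chi_j)_{j\ge1}$ on $\RR$, so that $\jb x\asymp2^j$ on the support of $\chi_j$ and $\abs{\chi_j^{(k)}}\lesssim2^{-jk}$ for each $k$.

\begin{prop}\label{prop:diff}
Let $v\in C^\infty(\RR)$ satisfy $1\lesssim v\lesssim\jb x^2$, $\int\d x/v<\infty$, and $\abs{v^{(k)}}\lesssim v\jb x^{-k}$ for each $k$. Let $1\lesssim\lambda_j\lesssim\sqrt j$. Then
\[
f(x,\xi)=\sum_j\chi_j(x_1)v(x_1)\,\frac{e^{\lambda_j^2/4}}{\lambda_j}\sin(\lambda_j\xi_1)
\]
is smooth and polynomially bounded, and $T_f$ is not self-adjoint.
\end{prop}

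\begin{proof}
The first claim is clear. The operator acts trivially on the other variables, so we may assume $n=1$. Let $\tilde v_j$ and $\tilde v=\sum_j\tilde v_j$ be the heat transforms of $\chi_jv$ and $v$ at time $\frac12$. By \eqref{eq:weyl}, $T_f$ acts on $\Sch(\RR)$ as $A=-iD$, where
\[
Du(x)=\sum_j\frac{\tilde v_j(x+\frac{\lambda_j}2)u(x+\lambda_j)-\tilde v_j(x-\frac{\lambda_j}2)u(x-\lambda_j)}{2\lambda_j}.
\]
The bound on $v'/v$ implies $v(x+y)^{\pm1}\lesssim v(x)^{\pm1}\jb y^C$. Consequently $\tilde v\asymp v$ and $\abs{\tilde v^{(k)}}\lesssim v\jb x^{-k}$. Put $u=\eta\,\tilde v^{-1/2}\in L^2(\RR)$, where $\eta$ is smooth and real, $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Using $2^j\lesssim\jb x$ on the support of $\chi_j$, we get for $k\le2$
\begin{equation}\label{eq:temper}
\begin{aligned}
\abs{\tilde v_j^{(k)}(x+y)}&\lesssim2^{-j/4}\,v(x)\jb x^{1/4-k}\jb y^C,\\
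\abs{u^{(k)}(x+y)}&\lesssim v(x)^{-1/2}\jb x^{-k}\jb y^C.
\end{aligned}
\end{equation}
The factor $2^{-j/4}$ makes every power of $\lambda_j$ summable. Taylor's formula for $y\mapsto\tilde v_j(x+y/2)u(x+y)$ therefore gives
\[
Du=\tilde vu'+\tfrac12\tilde v'u+O\big(v^{1/2}\jb x^{-7/4}\big)=\eta'\tilde v^{1/2}+O\big(\jb x^{-3/4}\big).
\]
Thus $Du\in L^2(\RR)$. Each summand of $D$ is bounded and skew-adjoint, and by \eqref{eq:temper} the series may be tested termwise against Schwartz functions. Hence $u\in D(A^*)$ and $A^*u=-iDu$.

Let $p_j(x)=\tilde v_j(x+\frac{\lambda_j}2)u(x+\lambda_j)u(x)$. Then $u\,Du=\sum_j(p_j-p_j(\cdot-\lambda_j))/2\lambda_j$. By \eqref{eq:temper}, for $X\ge2$,
\[
\int_{-\infty}^Xu\,Du\d x=\sum_j\frac1{2\lambda_j}\int_{X-\lambda_j}^Xp_j\d x=\tfrac12\tilde v(X)u(X)^2+O(X^{-3/4}).
\]
Letting $X\to\infty$ we find $\ip{A^*u}u=-i/2$.
\end{proof}

\begin{ex}[$s<\frac12$]\label{ex:sub}
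Let $\omega>0$ be nondecreasing with $\int_2^\infty\d r/\omega(r)<\infty$. Define $v$ by
\[
\frac1{v(x)}=\int_1^\infty\frac r{r^2+x^2}\,\frac{\d r}{\omega(r)}.
\]
Then $\jb x^{-2}\lesssim1/v\lesssim1$ and $\abs{(1/v)^{(k)}}\lesssim\jb x^{-k}/v$, and $\int\d x/v=\pi\int_1^\infty\d r/\omega(r)$ is finite. Restricting the integral to $\abs x/2\le r\le\abs x$ for $\abs x\ge2$ shows that $v(x)\lesssim\omega(\abs x)$. By Proposition~\ref{prop:diff} with $\lambda_j=1$, the Toeplitz operator with symbol
\[
f(x,\xi)=v(x_1)\sin\xi_1
\]
is not self-adjoint, although $\abs{\nabla\widetilde f^{(s)}(z)}\lesssim v(x_1)\lesssim\omega(\abs z)$. Multiplying by the identity of $\K$, we obtain Theorem~\ref{thm:main}(b) for $s<\frac12$.
\end{ex}

\begin{ex}[$s>\frac12$]
Let $d>\frac{2s}{2s-1}$, so that $q=d(1-\frac1{2s})>1$. Choose $1<p<\min\{q,2\}$. Apply Proposition~\ref{prop:diff} with $v=\jb x^p$ and with $\lambda_j$ defined by $e^{s\lambda_j^2/2}=2^{jd}$. Since $e^{\lambda_j^2/4}=2^{j(d-q)}$, we have $\abs{f(z)}\lesssim\jb z^d$. Furthermore,
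\[
\widetilde f^{(s)}(x,\xi)=\sum_j2^{-jq}\lambda_j^{-1}\,\widetilde{(\chi_jv)}^{(s)}(x_1)\sin(\lambda_j\xi_1).
\]
Its derivatives of order $k$ are bounded by a multiple of $\sum_j2^{j(p-q)}\lambda_j^k<\infty$. This proves Theorem~\ref{thm:BO}(b) and Theorem~\ref{thm:scalar}(c).
\end{ex}

At the critical time we use that a rank-one operator of norm one can have a uniformly small Weyl symbol. The same fact underlies Virtanen's counterexample \cite{Vir}. We need it with the optimal rate, and we then chain such operators together to form a Jacobi matrix.

The Weyl symbol of $\kb\psi\varphi$ is
\[
\sigma[\psi,\varphi](x,\xi)=\int\kb{\psi(x+y/2)}{\varphi(x-y/2)}\,e^{-iy\cdot\xi}\d y\in\BK.
\]
For scalar functions, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\norm{\sigma[\psi,\varphi]}_\infty\le2^n\norm\psi_r\norm\varphi_{r'},\qquad1/r+1/r'=1.
\end{equation}
For $p=(p',p'')\in\RR^{2n}$ let $\varphi_p(x)=\pi^{-n/4}e^{ip''\cdot x-\abs{x-p'}^2/2}$. Gaussian integration shows that $\abs{\ip{\varphi_p}{\varphi_q}}=e^{-\abs{p-q}^2/4}$ and
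\begin{equation}\label{eq:gauss}
\sigma[\varphi_p,\varphi_q](z)=2^ne^{-\abs{z-(p+q)/2}^2}e^{i(\ell\cdot z+\phi)},\qquad z\in\RR^{2n},
\end{equation}
where $\phi\in\RR$, $\ell\in\RR^{2n}$ and $\abs\ell=\abs{p-q}$.

For integers $k\ge k_0$, with $k_0$ large, we now set
\[
\lambda_k=\sqrt{\log k},\qquad r_k=10k\lambda_k,\qquad z_k=(r_k,0,\dots,0)\in\RR^{2n}.
\]
Then
\begin{equation}\label{eq:spacing}
\abs{r_j-r_k}\ge10\abs{j-k}\max\{\lambda_j,\lambda_k\},\qquad r_{k+1}-r_k\lesssim\lambda_k,\qquad r_{k+1}\le2r_k.
\end{equation}

\begin{lem}\label{lem:packets}
Let $\alpha$ be given by \eqref{eq:alpha} with $s=\frac12$. There are unit vectors $\psi_k=\int\varphi_p\otimes\mathrm d\nu_k(p)$, where $\nu_k$ is a $\K$-valued measure on $\{\abs{p-z_k}\le\lambda_k\}$ of total variation $O(\lambda_k^n)$, such that $\norm{\sigma[\psi_{k+1},\psi_k]}_\infty\lesssim\lambda_k^{-2\alpha}$.
\end{lem}

\begin{proof}
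Let $\dim\K<\infty$. After tensoring with a fixed unit vector, it suffices to treat $\K=\CC$. Take an even $0\ne\rho\in C_c^\infty(\RR^n)$ supported in the unit ball, let $\hat\rho(x)=\int\rho(y)e^{-ix\cdot y}\d y$, and put
\begin{align*}
\psi_\lambda^+&=\lambda^{-n/2}\int\rho(y/\lambda)\varphi_{(y,0)}\d y,\\
\psi_\lambda^-&=\lambda^{-n/2}\int\rho(y/\lambda)\varphi_{(0,y)}\d y=\lambda^{n/2}\hat\rho(\lambda\,\cdot)\,\varphi_0.
\end{align*}
The unitary Fourier transform maps $\psi_\lambda^-$ to $\psi_\lambda^+$, and their common $L^2$-norm has a finite positive limit as $\lambda\to\infty$. Moreover, $\norm{\psi_\lambda^+}_\infty\lesssim\lambda^{-n/2}$ and $\norm{\psi_\lambda^-}_1\lesssim\lambda^{-n/2}$. Let $\psi_k$ be $\psi_{\lambda_k}^+$ for even $k$ and $\psi_{\lambda_k}^-$ for odd $k$, normalized and translated by $r_k$ in the variable $x_1$. The claim follows from \eqref{eq:holder}.

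Let $\dim\K=\infty$. Choose orthonormal vectors $(e_p)_{p\in\mathbb Z^{2n}}$ in $\K$ and put
\[
\psi_k=\abs{\Gamma_k}^{-1/2}\sum_{p\in\Gamma_k}\varphi_p\otimes e_p,\qquad\Gamma_k=\{p\in\mathbb Z^{2n}:\abs{p-z_k}\le\lambda_k\}.
\]
Here $\abs{\Gamma_k}\asymp\lambda_k^{2n}$. The Gram matrix of $(\varphi_p)_{p\in\mathbb Z^{2n}}$ is bounded by Schur's test. Hence, for every unit vector $e\in\K$, the scalar function $\ip{\psi_k(\cdot)}e$ has $L^2$-norm $O(\lambda_k^{-n})$, uniformly in $e$. Now apply \eqref{eq:holder} with $r=2$ to the matrix elements of $\sigma[\psi_{k+1},\psi_k]$ between arbitrary unit vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for $s=\frac12$]
\emph{Step 1: A Jacobi operator.} Define $c_k>0$ and $a_k$ by
\[
c_k^{-2}=\min\{k^2,\lambda_k^{2\alpha-1}\omega(r_k/4)\},\qquad a_k=\frac1{c_kc_{k+1}}.
\]
We have $\lambda_k\le r_k-r_{k-1}$ and $\lambda_k^2\asymp\log r_k$. So the convergence of the integral in \eqref{eq:wintner} implies $\sum c_k^2<\infty$. By \eqref{eq:spacing},
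\begin{equation}\label{eq:ak}
a_k\lesssim\min\{k^2,\lambda_k^{2\alpha-1}\omega(r_k/2)\}.
\end{equation}
For $g\in\Sch(\RR^n;\K)$ the sequence $g_k=\ip g{\psi_k}$ decreases rapidly. Hence
\[
A=i\sum_{k\ge k_0}a_k\big(\kb{\psi_{k+1}}{\psi_k}-\kb{\psi_k}{\psi_{k+1}}\big)
\]
is a symmetric operator on $\Sch(\RR^n;\K)$.

For $j\ne k$ and $\Lambda=\max\{\lambda_j,\lambda_k\}$, \eqref{eq:spacing} gives $\abs{\ip{\psi_j}{\psi_k}}\lesssim\Lambda^{2n}e^{-16(j-k)^2\Lambda^2}$. If $k_0$ is large, the Gram matrix of $(\psi_k)$ is therefore bounded and invertible on $\ell^2$. So there is $u\in L^2(\RR^n;\K)$ with $\ip{\psi_k}u=c_k$ for all $k$. For this vector,
\[
\ip{Ag}u=i\sum_{k\ge k_0}\Big(\frac{g_k}{c_k}-\frac{g_{k+1}}{c_{k+1}}\Big)=\frac{i\,g_{k_0}}{c_{k_0}}.
\]
Thus $A^*u=-i\psi_{k_0}/c_{k_0}$ and $\ip{A^*u}u=-i$. It follows that $A$ is not essentially self-adjoint.

\emph{Step 2: A Toeplitz operator close to $A$.} Put $\sigma_k=\sigma[\psi_{k+1},\psi_k]$ and $h_k(z)=1+\abs{z-z_k}/\lambda_k$. The symbol $\sigma_k$ is a superposition, of total mass $O(\lambda_k^{2n})$, of functions \eqref{eq:gauss} with $\abs{(p+q)/2-z_k}\le C_0\lambda_k$ and $\abs\ell\le C_0\lambda_k$. We may take $C_0\ge6$. Consequently,
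\begin{align*}
\norm{\sigma_k(z)}&\lesssim\lambda_k^{2n}e^{-\abs{z-z_k}^2/4}&&\text{if }\abs{z-z_k}\ge2C_0\lambda_k,\\
\norm{\hat\sigma_k(\eta)}&\lesssim\lambda_k^{2n}e^{-\abs\eta^2/16}&&\text{if }\abs\eta\ge2C_0\lambda_k.
\end{align*}
Together with Lemma~\ref{lem:packets}, the first bound gives, for every $M$,
\begin{equation}\label{eq:sigmak}
\norm{\sigma_k(z)}\lesssim\lambda_k^{-2\alpha}h_k(z)^{-M}.
\end{equation}
Fix $\chi\in C_c^\infty(\RR^{2n};[0,1])$ with $\chi(\eta)=1$ for $\abs\eta\le2C_0$. Define Schwartz functions $\rho_k,\kappa_k$ and symbols $f_k$ by
\[
\hat\rho_k(\eta)=\chi(\eta/\lambda_k),\qquad\hat\kappa_k(\eta)=e^{\abs\eta^2/4}\chi(\eta/\lambda_k),\qquad f_k=\sigma_k*\kappa_k.
\]
Then $\widetilde f_k^{(1/2)}=\sigma_k*\rho_k$. The operators $\op(e^{i\eta\cdot z})$ are unitary, so
\begin{equation}\label{eq:error}
\big\lVert T_{f_k}-\kb{\psi_{k+1}}{\psi_k}\big\rVert\lesssim\int_{\abs\eta\ge2C_0\lambda_k}\norm{\hat\sigma_k(\eta)}\d\eta\lesssim k^{-4}.
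\end{equation}

On the support of $\hat\kappa_k$, the factor $e^{\abs\eta^2/4}$ is bounded by a fixed power of $k$, and differentiation costs only powers of $\lambda_k$. Hence there is $C_1$, \emph{independent of $M$}, such that $\int\jb z^M\abs{\kappa_k(z)}\d z\lesssim k^{C_1}$ for every $M$. By \eqref{eq:sigmak}, Peetre's inequality and the bound $k\le h_k(z)(1+\abs z)$,
\[
\norm{f_k(z)}\lesssim k^{C_1}h_k(z)^{-M}\lesssim k^{C_1-M}\jb z^M.
\]
Taking $M>C_1+3$, we see that
\[
f=i\sum_{k\ge k_0}a_k(f_k-f_k^*)
\]
converges absolutely with a polynomial majorant. It defines a hermitian symbol. By \eqref{eq:ak} and \eqref{eq:error}, $T_f-A$ is bounded on $\Sch(\RR^n;\K)$ with respect to the $L^2$-norm. By Step 1 and Lemma~\ref{lem:domain}, $T_f$ is not self-adjoint.

\emph{Step 3: The gradient.} By \eqref{eq:sigmak} and Peetre's inequality, $\norm{\sigma_k*\nabla\rho_k}\lesssim\lambda_k^{1-2\alpha}h_k^{-4}$. Since $2\alpha\ge1$, \eqref{eq:ak} gives
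\[
\norm{\nabla\widetilde f^{(1/2)}(z)}\lesssim\omega(\abs z)\sum_{r_k\le2\abs z}h_k(z)^{-4}+\sum_{r_k>2\abs z}k^2h_k(z)^{-4}.
\]
If $z_j$ is a point of the sequence closest to $z$, then $h_k(z)\ge1+5\abs{j-k}$ by \eqref{eq:spacing}. In the second sum we have $h_k(z)\ge5k$. Both sums are therefore bounded uniformly in $z$, and $\norm{\nabla\widetilde f^{(1/2)}(z)}\lesssim\omega(\abs z)$.
\end{proof}

The proofs of Theorems~\ref{thm:scalar}, \ref{thm:BO} and \ref{thm:main} are now complete.

\section{Dynamical Completeness and Outlook}\label{sec:out}

The heat transform adds lower-order terms to a monomial. These terms can open a route to infinity or close one, as we now show.

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Both symbols are homogeneous. Up to unitary equivalence, changing $t$ therefore only multiplies $T_f$ by a positive constant, and it suffices to treat $t=1$. Let $A$ be the restriction of $T_f$ to $\Sch(\RR)$. We use \eqref{eq:weyl} and the formula
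\[
\op(p(x)\xi^k)u(x)=(-i\partial_y)^k\big[p(x+y/2)u(x+y)\big]_{y=0}.
\]

(a) The quantity $I=x\xi$ is conserved. Hamilton's equations become $\dot x=3I^2x$ and $\dot\xi=-3I^2\xi$, so all trajectories are global. The Weyl symbol of $A$ is $p(x)(\xi^3+\frac32\xi)$ with $p(x)=x^3+\frac32x$. Thus $A=iD_3-\frac32iD_1$, where
\[
D_3u=pu'''+\tfrac32p'u''+\tfrac34p''u'+\tfrac18p'''u,\qquad D_1u=pu'+\tfrac12p'u.
\]
Let $u=\eta\,p^{-1/2}\in L^2(\RR)$, with $\eta$ as in the proof of Proposition~\ref{prop:diff}. For $x\ge2$ we have $D_1u=0$ and $D_3u=O(x^{-3/2})$. Hence $u\in D(A^*)$. Moreover,
\[
uD_1u=\tfrac12(pu^2)',\qquad uD_3u=\big(puu''-\tfrac12p(u')^2+\tfrac12p'uu'+\tfrac18p''u^2\big)'.
\]
The last bracket is $O(x^{-2})$ as $x\to\infty$, while $pu^2=1$ for $x\ge2$. Therefore $\ip{A^*u}u=-\frac34i$, and $T_f=A^*$ is not self-adjoint.

(b) Now $I=x^2\xi$ is conserved and $\dot x=2Ix^2$. Every trajectory with $x\xi\ne0$ thus blows up at a finite positive or negative time. The Weyl symbol of $A$ is $p(x)(\xi^2+\frac12)$ with $p(x)=x^4+3x^2+\frac34$, so
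\[
Au=-(pu')'+qu,\qquad q=\tfrac12p-\tfrac14p''.
\]
Choose $\lambda$ with $q+\lambda\ge1$. Then $A+\lambda\ge1$, and it suffices to show that $\ker(A^*+\lambda)=\{0\}$ \cite[Thm.~X.26]{RS}. Let $u$ lie in this kernel. It is smooth, and we may assume that it is real. Then
\[
(puu')'=p(u')^2+(q+\lambda)u^2\ge0.
\]
If $uu'>0$ at some point $x_0$, then $u^2\ge u(x_0)^2>0$ on $[x_0,\infty)$. If $uu'<0$ at $x_0$, the same holds on $(-\infty,x_0]$. Both contradict $u\in L^2(\RR)$. Hence $u^2$ is constant, and $u=0$.
\end{proof}

Although the conjecture of \cite{BLSW} fails for individual Hamiltonians, it is true for growth classes. Fix a nondecreasing $\omega>0$ and consider the smooth, real, polynomially bounded $f$ with $\abs{\nabla f(z)}\lesssim\omega(\abs z)$. Then all of them are classically complete if and only if all the operators $T_f$ are self-adjoint. Indeed, if $\int_2^\infty\d r/\omega(r)=\infty$, both statements hold by Wintner's criterion and Theorem~\ref{thm:scalar}(a). Otherwise both fail for the symbol of Example~\ref{ex:sub}. Its trajectories starting in the open set $\{\abs f<\frac12\inf v,\ \cos\xi_1>0\}$ satisfy $\dot x_1\ge\frac12v(x_1)$ and escape in finite time.

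One case is not decided here: the borderline growth $d=\frac{2s}{2s-t}$ for $s>\frac t2$ in Theorem~\ref{thm:BO}.

\end{document}
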